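\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[All steady flows at large heat addition]{Complete classification of the steady channel flows of a Boussinesq fluid at large heat addition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 34E15, 34B15; Secondary: 34M55, 34C23.}
\keywords{boundary layer, exact multiplicity, Morse index, Painlev\'e transcendent, Lazer--McKenna conjecture}

\begin{abstract}
We find all solutions of the Turcotte--Spence--Bau problem $2u''=u^2-A(1-x^2)$, $u(\pm1)=0$, for every sufficiently large $A$, together with their Morse indices and boundary layers. Apart from the lowest and highest indices, each index is carried by exactly two solutions. New solutions appear in alternating folds and pitchforks, and their total number is $c_1A^{1/4}-c_2\log A+O(1)$. The same holds for the one-dimensional Lazer--McKenna problem with quadratic nonlinearity. A key step is to prove that a Stokes multiplier of the Painlev\'e-I equation, as a function of the initial slope, has only real zeros.
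\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem}
Turcotte, Spence and Bau \cite{TSB} reduced steady convection in an internally heated vertical channel to
\begin{equation}\label{bvp}
2u''=u^2-Aq(x)\ \text{ in }(-1,1),\qquad u(\pm1)=0,
\end{equation}
with $q=1-x^2$. Here $u$ is the velocity and $A$ measures the heat addition. We assume only that
\begin{equation}\label{Q}
q\in C^\infty[-1,1]\text{ is even},\qquad q(\pm1)=0,\qquad q''<0\text{ in }(-1,1).
\end{equation}
This also covers the principal eigenfunction $q=\cos(\pi x/2)$. In that case $v=-u/2$ solves the Lazer--McKenna problem $-v''=v^2-\frac A4q$.

The \emph{Morse index} of a solution $u$ is the number of negative Dirichlet eigenvalues of $-d^2/dx^2+u$. We call $u$ \emph{non-degenerate} if zero is not an eigenvalue.

\subsection{Formal asymptotic analysis as $A\to\infty$}
Set
\begin{equation}\label{scale}
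k=q'(-1),\qquad S=(kA)^{1/5},\qquad s=S(x+1),\qquad u=S^2y.
\end{equation}
Letting $A\to\infty$ leads to an initial value problem for the Painlev\'e-I equation,
\begin{equation}\label{PI}
2y''=y^2-s,\qquad y(0)=0,\qquad y'(0)=-\beta .
\end{equation}
For two values $\beta_+<0<\beta_-$, its solutions $Y_+$ and $Y_-$ approach $\sqrt s$. For $\beta_+<\beta<\beta_-$ the solution oscillates:
\begin{equation}\label{osc}
y=-\sqrt s+2\sqrt{2I(\beta)}\,s^{-1/8}\Big[\cos\Big(\tfrac45s^{5/4}-\tfrac56I(\beta)\log s+\phi(\beta)\Big)+o(1)\Big]
\end{equation}
as $s\to\infty$. Thus a solution of \eqref{bvp} may follow $\sqrt{Aq}$, or may oscillate about $-\sqrt{Aq}$ with frequency up to $(Aq)^{1/4}$. This suggests that the number of solutions is of order $A^{1/4}$.

\subsection{Rigorous known results}
For $q=1-x^2$, Hastings and Troy \cite{HT} proved the conjecture of \cite{TSB} that the number of solutions is unbounded as $A\to\infty$. Dancer and Yan \cite{DY} proved the corresponding Lazer--McKenna conjecture, in any dimension, by constructing solutions with spikes. Sourdis \cite[Thm.~1.1]{So} constructed four solutions $u_{YZ}$, with boundary layers $Y,Z\in\{Y_+,Y_-\}$, and obtained sharp estimates for them. He also anticipated further solutions, with central spikes added to these four. These results assert existence, and we know of no exact count for \eqref{bvp} at large $A$.

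We will use the following facts. Existence is due to Holmes and Spence \cite{HS}, uniqueness to \cite{HT}, and the spectral statement to \cite[Prop.~2.1, Rem.~3.1]{So}.

\begin{pro}\label{known}
Exactly two solutions of \eqref{PI} satisfy $y-\sqrt s\to0$ as $s\to\infty$. One of them, $Y_+$, has $Y_+'>0$. The other, $Y_-$, has $Y_-'(0)<0$. The Dirichlet operator $-d^2/ds^2+Y_-$ on $(0,\infty)$ has exactly one negative eigenvalue, and zero is not an eigenvalue.
\end{pro}

The closest analogue of our result concerns Carrier's equation $\varepsilon^2y''+2(1-x^2)y+y^2=1$, whose boundary layers are regular. Its solutions were counted by Ai \cite{Ai} and by Wong and Zhao \cite{WZ}. Chapman and Farrell \cite{CF} found for it, by numerics and formal asymptotics, the alternation of folds and pitchforks that we prove here for \eqref{bvp}.

\subsection{The main result}
We show in Proposition \ref{convex} that the function $I$ in \eqref{osc} is positive and strictly convex, and that it tends to $+\infty$ at $\beta_\pm$. Let $I_0=I(\beta_0)>0$ be its minimum. This constant does not depend on $q$.

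\begin{thm}\label{main}
Assume \eqref{Q}. There exist constants $A_0,C,c_q$ and smooth, strictly increasing functions $\Lambda,\overline\Lambda$ on $[A_0,\infty)$, with
\begin{equation}\label{Lam}
\Lambda(A)=\frac{A^{1/4}}{\pi}\int_0^1q^{1/4}dx-\frac{I_0}{6\pi}\log A+c_q+o(1),\qquad
0<\overline\Lambda-\Lambda\le\frac{C}{\log A},
\end{equation}
such that for every $A\ge A_0$ the following table lists each solution of \eqref{bvp} exactly once. Here $n$ is an integer.
\[
\begin{array}{llll}
\text{solution}&\text{range}&\text{symmetry}&\text{Morse index}\\ \hline
u_n^{++}&0\le n<\Lambda&\text{even}&2n\\
u_n^{+-},\ u_n^{-+}&1\le n<\Lambda&\text{mirror images}&2n-1\\
u_n^{--}&2\le n<\overline\Lambda&\text{even}&2n-2\\
u_n^{*}&\Lambda\le n<\overline\Lambda&\text{even}&2n-1\\
u_n^{*}&n=\overline\Lambda&\text{even}&2n-2
\end{array}
\]
All solutions are non-degenerate, except for $u_n^*$ when $n=\overline\Lambda$ (even kernel) or $n=\Lambda$ (odd kernel).
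\end{thm}

The number $N(A)$ of solutions can be read off from the table.

\begin{cor}\label{count}
For large $n$, define $A_n<A_n'<A_{n+1}$ by $\overline\Lambda(A_n)=\Lambda(A_n')=n$. Then
\[
N(A_n)=4n-3,\qquad N=4n-2\ \text{ on }(A_n,A_n'],\qquad N=4n\ \text{ on }(A_n',A_{n+1}).
\]
In particular, $N$ is eventually nondecreasing, and
\[
N(A)=\frac4\pi A^{1/4}\int_0^1q^{1/4}dx-\frac{2I_0}{3\pi}\log A+O(1).
\]
For large $A$, no Morse index occurs more than twice, and each integer in $[1,2\Lambda-3]$ occurs exactly twice.
\end{cor}

For $q=1-x^2$, the coefficient of $A^{1/4}$ is $2\Gamma(5/4)/(\sqrt\pi\,\Gamma(7/4))\approx1.113$. The next theorem determines exactly which solutions have the layers $Y_\pm$.

\begin{thm}\label{shape}
Let $u=u_n^{ab}$ with $a,b\in\{+,-\}$, and let $A\to\infty$ along a sequence for which $(\Lambda-n)/\log A\to\sigma\in[0,\infty]$.

\emph{(i)} If $\sigma=\infty$, then $S^{-2}u(-1+s/S)\to Y_a$ in $C^2_{loc}[0,\infty)$. If $\sigma<\infty$, the limit is instead the oscillatory solution of \eqref{PI} with $I(\beta)=I_0+6\pi\sigma$, where $\beta\le\beta_0$ for $a=+$ and $\beta\ge\beta_0$ for $a=-$. The same holds at $x=1$, with $b$ in place of $a$.

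\emph{(ii)} Let $n$ be fixed, and let $j$ be the number of minus signs among $a,b$. Then $u/\sqrt{Aq}\to1$ locally uniformly in $(-1,0)\cup(0,1)$. Moreover, $u$ has exactly $n-j$ interior spikes. Their centres satisfy $x_i=O(A^{-1/4}\log A)$, and
\[
(Aq(0))^{-1/2}\,u\big(x_i+(Aq(0))^{-1/4}t\big)\to1-3\,\mathrm{sech}^2(t/2)\quad\text{locally uniformly}.
\]
\end{thm}

The four solutions of \cite{So} are $u_0^{++}$, $u_1^{+-}$, $u_1^{-+}$ and $u_2^{--}$; see Remark \ref{ident}. They are therefore unique, and so are the solutions with central spikes anticipated there.

\subsection{Method of proof}
We shoot from both ends and match at $x=0$. Using two special solutions, we transform the equation exactly into a fixed oscillator with decreasing friction. The subtraction of the maximal solution comes from \cite{DY,So}, and the change of variables is an exact version of Boutroux's.

Slopes near $\beta_\pm$ give orbits that cross a separatrix. We control them by an explicit invariant cone for the linearized equation. One side of this cone is the derivative of the solution, as in classical uniqueness proofs for ground states \cite{Kw}. For all other slopes, the count is governed by the shape of $I$. We obtain that shape from Kapaev's connection formula \cite{K1}, by adapting the method of Dorey, Dunning and Tateo \cite{DDT} and Shin \cite{Sh} for proving that PT-symmetric spectra are real.

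\subsection{Extensions}
It is natural to ask whether the table of Theorem \ref{main} remains valid for all $A>0$. We do not settle this, and our proof gives no numerical value for $A_0$.

\subsection{Outline of the paper}
Section \ref{s2} contains the reduction. Section \ref{s3} treats the oscillatory layers, and Section \ref{s4} the linearized equation. We count the solutions in Section \ref{s5} and prove the theorems in Section \ref{s6}. The convexity of $I$ is proved in Appendix \ref{app}.

\subsection{Notation}
The letters $c,C$ denote positive constants independent of large $S$, and $X\asymp Y$ means $cY\le X\le CY$. A dot denotes $d/dt$. The value $S=\infty$ refers to the limit problem \eqref{PI}.

\section{Reduction to a damped oscillator}\label{s2}

\subsection{Two reference solutions}
Under \eqref{scale}, problem \eqref{bvp} becomes
\begin{equation}\label{yeq}
2y''=y^2-f(s),\qquad f(s)=\tfrac Sk\,q(-1+s/S),
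\end{equation}
with $y(0)=y(2S)=0$. We have $f=s\,g(s/S)$, where $g$ is smooth and positive on $[0,1]$ and $g(0)=1$. Also, $q'^2-2qq''>0$ on $[-1,0]$. Hence, on $(0,S]$,
\begin{equation}\label{fest}
f\asymp s,\qquad f'\ge0,\qquad (f^a)^{(j)}=O(s^{a-j}),\qquad -(\sqrt f)''\asymp s^{-3/2}.
\end{equation}

\begin{lem}\label{ref}
For large $S\le\infty$, equation \eqref{yeq} has solutions $y_+\ge0>y_c$ on $[0,S]$, symmetric about $S$ when $S<\infty$, such that
\[
y_+(0)=0,\qquad y_+''\le0,\qquad y_c''\ge c(1+s)^{-3/2}.
\]
For $s\ge1$,
\[
y_+-\sqrt f=O(s^{-2}),\qquad y_c+\sqrt f=O(s^{-2}),\qquad (y_c+\sqrt f)'=O(s^{-3}).
\]
As $S\to\infty$, they converge in $C^\infty_{loc}$ to their counterparts for $S=\infty$, where $y_+=Y_+$.
\end{lem}

\begin{proof}
The constants $0$ and $\sqrt{f(S)}$ are lower and upper solutions on $[0,2S]$. They yield a nonnegative solution $y_+$ of the Dirichlet problem, which is unique and hence symmetric. The function $d=\sqrt f-y_+$ satisfies
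\[
-2d''+(\sqrt f+y_+)d=-2(\sqrt f)''>0 .
\]
Therefore $d\ge0$ and $y_+''\le0$. By \eqref{fest}, a large multiple of $f^{-2}$ is an upper barrier for $d$ on $[s_1,2S-s_1]$, for a fixed large $s_1$. So $d=O(s^{-2})$, and every local limit of $y_+$ equals $Y_+$ by Proposition \ref{known}.

Next put $e=(\sqrt f)''/\sqrt f$, and let $y_c=-\sqrt f+e+w$ be the solution with $w(S)=w'(S)=0$. Then $y_c'(S)=0$ and
\[
w''+\sqrt f\,w=ew+\tfrac12w^2+\tfrac12e^2-e''.
\]
As long as $|w|\le s^{-2}$, the right side is $O(s^{-4})$. Since $f'\ge0$, the derivative of $(w'^2+\sqrt fw^2)^{1/2}$ is then at least $-Cs^{-4}$. Integrating backwards from $S$ gives
\[
w'=O(s^{-3}),\qquad w=O(s^{-13/4}),\qquad w''=O(s^{-11/4}).
\]
These bounds therefore hold on $[s_1,S]$ if $s_1$ is large, and they prove the assertions there.

Local limits of $y_c$ solve $2Y''=Y^2-s$ with $Y+\sqrt s=O(s^{-2})$. There is only one such $Y$. Indeed, the difference of two solves $\varphi''+(\sqrt s+O(s^{-2}))\varphi=0$, whose nontrivial solutions oscillate with amplitude $\asymp s^{-1/8}$. (This $Y$ is the tritronqu\'ee solution; see \cite{JK}.) By continuous dependence, it remains to show that $Y$ extends to $[0,\infty)$ with $Y<0<Y''$.

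Let $v=Y''$, so that $v''=Yv+Y'^2$. Let $(s_0,\infty)\subset(0,\infty)$ be the maximal interval on which $v>0$. There $Y'<0$ and $Y<0$, so $Y$ stays bounded and extends to $s_0$. The function
\[
\mathcal E=\tfrac12v'^2-\tfrac12Yv^2-Y'^2v
\]
tends to $0$ at infinity, and $\mathcal E'=-\frac52Y'v^2>0$. Thus $\mathcal E(s_0)<0$, which forces $v(s_0)>0$. Hence $s_0=0$, and $Y(0)^2=2v(0)>0$.
\end{proof}

\subsection{The change of variables}
Set
\[
\rho=\frac{y_+-y_c}2,\qquad z=\frac{y_+-y}{2\rho},\qquad t=\int_0^s\sqrt\rho\,ds,\qquad m=\rho^{5/2},
\]
and let $T=t(S)\asymp S^{5/4}$. Both $\rho$ and $\rho z$ solve $w''=y_+w-w^2$. It follows that
\begin{equation}\label{zeq}
\ddot z+\gamma(t)\dot z=z-z^2,\qquad \gamma=\dot m/m=\tfrac52\rho'\rho^{-3/2}.
\end{equation}
By Lemma \ref{ref}, $\rho\asymp(1+s)^{1/2}$ and $\rho''\le-c(1+s)^{-3/2}$. Concavity then gives $0\le\rho'\le C(1+s)^{-1/2}$. Consequently, on $[0,T]$,
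\begin{equation}\label{gam}
m\asymp1+t,\qquad 0\le\gamma\le C_0/m,\qquad \dot\gamma\le-c(1+t)^{-2},\qquad \gamma(T)=0 .
\end{equation}

The solution $y_+$ has Morse index $0$ and is non-degenerate, because $y_+\ge0$. It corresponds to $u_0^{++}$. Every other solution of \eqref{bvp} has $z>0$ in the interior, by the maximum principle applied to $-w''+y_+w=w^2$.

From now on, $z(t;\beta)$ corresponds to $y(0)=0$, $y'(0)=-\beta$, with $\beta>\check\beta:=-y_+'(0)$. Thus $z(0)=0<\dot z(0)$, and $\check\beta\to\beta_+$ as $S\to\infty$. We write
\[
\eta=z-1,\qquad p=\dot z,\qquad (\eta,p)=r(-\cos\Theta,\sin\Theta),\qquad\Theta(0)\in(0,\pi/2),
\]
\[
H=\tfrac12p^2-\tfrac12z^2+\tfrac13z^3,\qquad E=H+\tfrac16=\tfrac12p^2+\tfrac12\eta^2+\tfrac13\eta^3 .
\]
Then
\begin{equation}\label{HT}
\dot H=-\gamma p^2,\qquad r^2\dot\Theta=p^2+z\eta^2+\gamma\eta p .
\end{equation}
While $z>0$, the angle $\Theta$ crosses multiples of $\pi$ only upwards. The set $\{z>0,\,H<0\}$ is forward invariant, and in it $z<\frac32$ and $|p|<\min\{z,1\}$. For $0\le z\le\frac32$ we have $\frac16r^2\le E\le\frac23r^2$ and $p^2\le2E$. Finally, $\zeta=\partial_\beta z$ satisfies
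\begin{equation}\label{lin}
\ddot\zeta+\gamma\dot\zeta+(1+2\eta)\zeta=0,\qquad\zeta(0)=0<\dot\zeta(0).
\end{equation}

\subsection{The limit problem}
\begin{lem}\label{limit}
Let $S=\infty$, and put $\nu=\dot\zeta/\zeta$.

\emph{(a)} For $\beta=\beta_+$, where $z\equiv0$, we have $\zeta,\dot\zeta>0$ for $t>0$. Moreover, $\nu<1$ and $\dot\nu>0$ for large $t$.

\emph{(b)} For $\beta=\beta_-$, we have $z>0$, $H>0$ and $(z,p)\to0$. The function $z$ has exactly one critical point, $\zeta$ has exactly one positive zero, and $\nu\to1$.

\emph{(c)} For $\beta_+<\beta<\beta_-$, we have $z>0$ for all $t>0$, and $H<0$ for large $t$. For $\beta>\beta_-$, $z$ has a simple positive zero.

In addition, given $\kappa>0$, for all large finite $S$ and all $\beta\ge\beta_-+\kappa$, the function $z$ vanishes somewhere in $(0,T)$.
\end{lem}

\begin{proof}
We have $\dot\nu=1-2z-\gamma\nu-\nu^2$. In case (a), $\nu>0$ and $\nu\to1$. If $\dot\nu\le0$ everywhere, then $\nu\ge1$ and $\dot\nu\le-\gamma$, which contradicts $\int_0^\infty\gamma=\infty$. Since $\ddot\nu=-\dot\gamma\nu>0$ at any zero of $\dot\nu$, we conclude that $\dot\nu>0$ for all large $t$. Hence $\nu<1$ there.

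In case (b), the maximum principle gives $z>0$, and $H$ decreases to $0$. There is no local minimum of $z$, since $H<0$ at such a point. The function $\rho\zeta$ solves $\varphi''=Y_-\varphi$ in the variable $s$. By Proposition \ref{known}, it has exactly one positive zero and grows faster than any power. So $|\zeta|\to\infty$, and the equation for $\nu$ gives $\nu\to1$.

For (c), the two stated behaviours define disjoint open sets of parameters. Any other $\beta>\beta_+$ has $z>0$ and $H\ge0$ for all $t>0$. Then $z$ has no local minimum and is bounded, so it tends to $0$. The decay is exponential because $H\ge0$, and so $\beta=\beta_-$. By (a), parameters slightly above $\beta_+$ lie in the first set. Now let $\beta\to\infty$ and $\alpha=\dot z(0)$. Uniformly in $S$, the function $\alpha^{-2/3}z(\alpha^{-1/3}t)$ converges to the solution of $\ddot Z=-Z^2$, $Z(0)=0$, $\dot Z(0)=1$, which has a simple positive zero. Thus large parameters lie in the second set, and (c) follows by connectedness. The last assertion follows from this uniformity and from continuous dependence for bounded $\beta$.
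\end{proof}

\section{The oscillatory layers}\label{s3}
In this section $\beta$ ranges over a fixed compact interval $K\subset(\beta_+,\beta_-)$, and constants may depend on $K$.

\begin{lem}\label{amp}
For large $S\le\infty$, we have $z>0$ on $(0,T]$, $H<0$ from a fixed time on, and $mE\asymp1$ on $[0,T]$.
\end{lem}

\begin{proof}
By Lemma \ref{limit} and compactness, there is a fixed $t_2$ such that $z>0$ on $(0,t_2]$, $H(t_2)\le-c$ and $\gamma(t_2)\le\frac13$. For $t\ge t_2$ we then have $z\ge c$, and $\tilde E=E+\frac12\gamma\eta p$ satisfies $\tilde E\asymp E$. Direct calculation gives
\[
\dot{\tilde E}=-\tfrac\gamma2(p^2+z\eta^2)+\tfrac12(\dot\gamma-\gamma^2)\eta p,\qquad
m^{-1}(m\tilde E)^{\textstyle\cdot}=-\tfrac16\gamma\eta^3+\tfrac12\dot\gamma\eta p .
\]
By \eqref{gam}, the integral of $|\dot\gamma|+\gamma^2$ is bounded. The first identity therefore yields $\tilde E\le Cm^{-c}$. The second then yields
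\[
\big|(\log m\tilde E)^{\textstyle\cdot}\big|\le C\gamma m^{-c/2}+C|\dot\gamma| ,
\]
and the right side has bounded integral.
\end{proof}

Let
\[
\tau(s)=\int_0^sf^{1/4},\qquad \ell(s)=\int_1^s\frac1f,\qquad \epsilon=f^{-5/8}.
\]
Then
\begin{equation}\label{tl}
\tau(S)=A^{1/4}\int_0^1q^{1/4}dx,\qquad \ell(S)=\tfrac15\log A+\text{const}+O(1/S).
\end{equation}

\begin{pro}\label{asym}
There are smooth functions $I>0$ and $\phi$ on $(\beta_+,\beta_-)$ for which \eqref{osc} holds. Put $\mathcal J=\epsilon(S)^{-2}E(T)$. Then, in every $C^j(K)$,
\begin{equation}\label{JT}
\mathcal J=I+O(S^{-1/5}),\qquad
\Theta(T)=\tau(S)-\tfrac56\ell(S)\mathcal J+\phi+O(S^{-1/5}).
\end{equation}
Moreover, as functions of $(\beta,S)$,
\begin{equation}\label{dS}
\partial_S\partial_\beta\mathcal J=O(1),\qquad \partial_S[\Theta(T)]\asymp S^{1/4}.
\end{equation}
\end{pro}

\begin{proof}
\emph{Step 1: energy and angle.} The substitution $y=-\sqrt f-2f^{-1/8}\xi$ gives
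\begin{equation}\label{xi}
\xi_{\tau\tau}+\xi+\epsilon\xi^2=-\tfrac12f^{-3/8}(\sqrt f)''-f^{-3/8}(f^{-1/8})''\xi .
\end{equation}
By Lemma \ref{ref}, $\epsilon^{-1}(\eta,p)$ is the image of $(\xi,\xi_\tau)$ under an affine map that is independent of $\beta$ and differs from the identity by $O(s^{-5/4})$. By Lemma \ref{amp}, $(\xi,\xi_\tau)$ therefore stays in a fixed annulus around the origin for $s_2\le s\le S$, where $s_2$ is fixed and large.

In this annulus we use the energy $J=\frac12\xi_\tau^2+\frac12\xi^2+\frac\epsilon3\xi^3$ and the angle variable $\theta$ of the frozen equation $\xi_{\tau\tau}+\xi+\epsilon\xi^2=0$, measured from the minimum of $\xi$. These coordinates are smooth in $\epsilon$. At $\epsilon=0$ they reduce to $(\xi,\xi_\tau)=\sqrt{2J}(-\cos\theta,\sin\theta)$. We choose the branch of $\theta$ that is close to $\Theta$.

The frequency of the frozen equation is a smooth function of $\epsilon^2J$, with the classical expansion $1-\frac56\epsilon^2J+O(\epsilon^4)$. Hence
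\[
J'=R_1,\qquad \theta'=f^{1/4}-\tfrac56J/f+R_2 .
\]
Each $R_i$ is a sum of smooth functions of $(J,\theta,\epsilon)$, periodic in $\theta$, multiplied by one of
\[
\epsilon',\qquad f^{-1/8}(\sqrt f)'',\qquad f^{-1/8}(f^{-1/8})'',\qquad f^{1/4}\epsilon^4 .
\]
All four factors are $O(s^{-13/8})$.

\emph{Step 2: comparison with the limit problem.} Put $\psi=\theta-\tau+\frac56\ell J$ and $\delta=1/S$. Then
\[
(J,\psi)'=F_\delta(J,\psi,s):=(R_1,\ R_2+\tfrac56\ell R_1).
\]
Recall that $f=sg(\delta s)$. Differentiation in $\delta$ multiplies the bounds for $\epsilon$ and for the four factors by $O(s)$. Also, $\partial_\delta\tau=O(s^{9/4})$ and $\partial_\delta\ell=O(s)$. Thus, for every derivative $\partial^j$ in $(J,\psi)$ and for $0\le\delta\le1/s$,
\[
|\partial^jF_\delta|\le C_js^{-3/2},\qquad|\partial_\delta\partial^jF_\delta|\le C_js^{3/4}.
\]
The data at $s_2$ are smooth in $(\beta,\delta)$, including at $\delta=0$. Gronwall's inequality shows that $(J,\psi)$ is bounded in every $C^j(K)$. For $\delta=0$, it converges at the rate $s^{-1/2}$ to a limit $(I,\phi)$ with $I>0$. This proves \eqref{osc}.

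Since
\[
\int_{s_2}^\infty\min\{s^{-3/2},\delta s^{3/4}\}\,ds=O(\delta^{2/9}),
\]
Gronwall's inequality also gives $(J,\psi)(S)=(I,\phi)+O(S^{-2/9})$ in $C^j(K)$. Likewise, $\partial_\delta(J,\psi)=O(s^{7/4})$ in $C^j(K)$. Hence the total $S$-derivative of $(J,\psi)(S)$ is $O(S^{-1/4})$ in $C^j(K)$. At $s=S$ we obtain
\begin{equation}\label{th}
\partial_\beta^j\theta=O(\log S)\ \ (j\ge1),\qquad \frac{d\theta}{dS}\asymp S^{1/4},\qquad \partial_\beta\frac{d\theta}{dS}=o(1).
\end{equation}

\emph{Step 3: return to $(\eta,p)$.} At $s=S$,
\[
\epsilon^{-1}(\eta,p)=(a\xi+b,\ a^{3/2}\xi_\tau),
\]
where
\[
a=\frac{\sqrt f}{\rho}=1+O(S^{-5/2}),\qquad b=\frac{y_c+\sqrt f}{2\epsilon\rho}=O(S^{-15/8}).
\]
We claim that $da/dS$ and $db/dS$ are $O(1/S)$. By construction, $y_c(S)=-c_1S^{1/2}-c_2S^{-2}$ with fixed constants. For $u_+=S^2y_+$, the operator $-2d^2/dx^2+2u_+$ maps $A\partial_Au_+$ to $Aq$, and maps $u_+$ to $Aq+u_+^2$. The maximum principle gives $0\le A\partial_Au_+\le u_+$, and the claim follows.

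The differences $\mathcal J-J$ and $\Theta-\theta$ are smooth functions of $(J,\theta,a,b,\epsilon)$, periodic in $\theta$. The first vanishes for $(a,b)=(1,0)$, and the second for $(a,b,\epsilon)=(1,0,0)$. The chain rule and \eqref{th} now give \eqref{JT} and \eqref{dS}.
\end{proof}

The following property is proved in Appendix \ref{app}.

\begin{pro}\label{convex}
We have $I''>0$ on $(\beta_+,\beta_-)$, and $I\to+\infty$ at both endpoints.
\end{pro}

\section{Linear analysis}\label{s4}

\subsection{An invariant cone}
Define
\[
P=\eta-\tfrac23p^2,\qquad Q=zp,\qquad W_1=p\dot\zeta-\dot p\zeta,\qquad W_2=P\dot\zeta-Q\zeta ,
\]
\[
D=pQ-\dot pP=z\big(r^2-\tfrac23\eta p^2\big)+\gamma pP .
\]
Then
\begin{equation}\label{dec}
D\,(\zeta,\dot\zeta)=W_1\,(P,Q)-W_2\,(p,\dot p).
\end{equation}
Since $\gamma(T)=0$, we also have $W_1(T)=\partial_\beta H(T)$. Let
\[
\mathcal R=\{z>0,\ H<0\}\cup\{0<z\le\tfrac12,\ -1\le p\le0\}.
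\]
In the second part of $\mathcal R$ we have $\dot p>0$. So an orbit can leave $\mathcal R$ only by reaching $z=0$.

\begin{lem}\label{cone}
On any time interval where $(z,p)\in\mathcal R$ and $r>18\gamma$, the conditions $W_1,W_2>0$ and $W_1,W_2<0$ are each preserved forward in time.
\end{lem}

\begin{proof}
In $\mathcal R$ we have $-1<\eta<\frac12$ and $|p|\le1$. Hence $r^2-\frac23\eta p^2\ge\frac23r^2$ and $|P|\le\frac53r$. In the first part of $\mathcal R$ we have $|p|<z$, and in the second $pP\ge0$. In both cases $D>0$.

From \eqref{zeq} and \eqref{lin},
\begin{align*}
\dot W_1&=-\gamma W_1+\dot\gamma\,p\zeta,\\
\dot W_2&=-\gamma W_2+\big[\tfrac13p\eta(1+4\eta)+\tfrac43\gamma p^2\big]\dot\zeta+\big[\eta^3-\tfrac13p^2(1-4\eta)\big]\zeta .
\end{align*}
Inserting \eqref{dec} gives a linear system for $(W_1,W_2)$. Its off-diagonal coefficients are $-\dot\gamma p^2/D\ge0$ and $\Delta/D$, where
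\[
\Delta=\eta^4+\big(3+\tfrac23\eta\big)\eta^2p^2+\tfrac29(1-4\eta)p^4+\tfrac43\gamma zp^3 .
\]
Since $\frac89|\eta|p^4\le\frac19p^4+\frac{16}9\eta^2p^2$, we find
\[
\Delta\ge\eta^4+\tfrac59\eta^2p^2+\tfrac19p^4-2\gamma r^3\ge\tfrac19r^3(r-18\gamma)>0 .
\]
The system is therefore cooperative, and it preserves both open quadrants.
\end{proof}

\subsection{Slopes close to $\beta_\pm$}
Introduce continuous angles $\vartheta$ and $\vartheta_*$ by requiring that $(\zeta,\dot\zeta)$ and $(p,\dot p)$ be positive multiples of $(\sin\vartheta,\cos\vartheta)$ and $(\sin\vartheta_*,\cos\vartheta_*)$. We normalize them by $\vartheta(0)=0$ and $\vartheta_*(0)\in(0,\pi)$. Let $\chi=\vartheta-\vartheta_*$. Then $W_1$ has the sign of $-\sin\chi$.

\begin{pro}\label{ends}
For every small $\kappa>0$, the following holds for large $S$.

\emph{(a)} If $\check\beta<\beta\le\beta_++\kappa$, then $z>0$ on $(0,T]$. At $t=T$ we have $H<0$, $W_1,W_2<0$ and $0<\chi<\pi$.

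\emph{(b)} If $|\beta-\beta_-|\le\kappa$ and $z>0$ on $(0,T]$, then at $t=T$ we have $W_1,W_2>0$ and $-\pi<\chi<0$. If also $H(T)\ge0$, then $\pi<\Theta(T)<2\pi$.
\end{pro}

\begin{proof}
Fix a large $t_1$, so that in particular $m(t_1)>54C_0$. We first verify the inequalities for $W_1$, $W_2$ and $\chi$ at $t=t_1$.

In case (a), let $\zeta_0$ and $\nu$ be the functions of Lemma \ref{limit}(a). As $(\beta,S)\to(\beta_+,\infty)$, both $\zeta$ and $z/(\beta-\check\beta)$ tend to $\zeta_0$ in $C^2[0,t_1]$. Hence, at $t_1$,
\[
\frac{W_1}{\beta-\check\beta}\to-\zeta_0^2\dot\nu<0,\qquad W_2\to-\dot\zeta_0<0,\qquad\frac{2H}{(\beta-\check\beta)^2}\to\zeta_0^2(\nu^2-1)<0 .
\]
Since $\zeta,p>0$ on $(0,t_1]$, both angles lie in $(0,\pi)$. Therefore $0<\chi<\pi$.

In case (b), consider first $(\beta,S)=(\beta_-,\infty)$. At $t_1$, the numbers $z$ and $-p$ are small and positive, $\dot p>0$, $\zeta<0$, and $\dot\zeta/\zeta$ is close to $1$. So $W_1,W_2>0$. Each of $\zeta$ and $p$ has exactly one zero in $(0,t_1]$, so both angles lie in $(\pi,2\pi)$. Therefore $-\pi<\chi<0$. All of this persists for nearby $(\beta,S)$.

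In both cases, $(z,p)(t_1)\in\mathcal R$ and $E(t_1)\ge\frac1{12}$. The orbit stays in $\mathcal R$ on $[t_1,T]$. Moreover,
\[
(m^2E)^{\textstyle\cdot}=m^2\gamma(2E-p^2)\ge0 .
\]
Consequently $r\ge m(t_1)/(3m)>18\gamma$, and Lemma \ref{cone} applies up to time $T$. As $W_1$ never vanishes, $\chi$ stays in the same interval.

Finally, if $H(T)\ge0$ in case (b), then $z$ has no local minimum in $(0,T]$. So it has exactly one critical point there, and $\pi<\Theta(T)<2\pi$.
\end{proof}

\section{Existence and enumeration of solutions}\label{s5}
Fix $\kappa$ as in Proposition \ref{ends}, so small that $\beta_0$ is interior to $K=[\beta_++\kappa,\beta_--\kappa]$. Choose a compact interval $K'$ with $K\subset K'\subset(\beta_+,\beta_-)$, at whose endpoints $I>\max_KI$. We take $S$ large.

In this section all quantities are evaluated at $t=T$ and regarded as functions of $\beta$. We write $h(\beta)=H(T;\beta)$, and a prime denotes $d/d\beta$.

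\subsection{The matching conditions}
\begin{lem}\label{match}
The set of $\beta>\check\beta$ for which $z>0$ on $(0,T]$ and $h<0$ is an interval $(\check\beta,\hat\beta)$, and $\hat\beta\to\beta_-$ as $S\to\infty$. At its ends,
\[
h(\check\beta+)=h(\hat\beta)=0,\qquad\Theta(\check\beta+)=0,\qquad\pi<\Theta(\hat\beta)<2\pi .
\]
Solutions of \eqref{bvp} other than $u_0^{++}$ correspond bijectively to pairs $(\beta,\bar\beta)\in(\check\beta,\hat\beta)^2$ such that, for some integer $n\ge1$,
\begin{equation}\label{mc}
h(\beta)=h(\bar\beta),\qquad\Theta(\beta)+\Theta(\bar\beta)=2\pi n .
\end{equation}
The solution is even if and only if $\beta=\bar\beta$.
\end{lem}

\begin{proof}
The set is open. By Lemmas \ref{limit} and \ref{amp} and Proposition \ref{ends}, it contains $(\check\beta,\beta_--\kappa]$ and is contained in $(\check\beta,\beta_-+\kappa)$. At a boundary point other than $\check\beta$, we have $z\ge0$ and $h\le0$. A zero of $z$ in $(0,T]$ would then be double, which is impossible. Hence $z>0$ and $h=0$, and $h'=W_1>0$ by Proposition \ref{ends}(b). So every such point is a right endpoint, and the set is an interval. The values at the ends follow from $z(\cdot\,;\check\beta)\equiv0$ and Proposition \ref{ends}(b). Since $\kappa$ can be taken arbitrarily small, $\hat\beta\to\beta_-$.

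By symmetry, a solution consists of two positive orbits on $(0,T]$, with parameters $\beta$ and $\bar\beta$, which have equal values of $z$ and opposite values of $p$ at $T$. Their common energy is negative, for otherwise both would have $p(T)<0$ by Proposition \ref{ends}(b). In $\{z>0\}$, the function $H$ increases strictly along rays from $(1,0)$. So the matching is equivalent to \eqref{mc}.
\end{proof}

By \eqref{HT}, the integer $n$ is the number of local maxima of $z$ on $(0,2T)$. It is also the number of components of $\{z>1\}=\{y<y_c\}$.

For $\beta\in(\check\beta,\hat\beta)$ we have $D>0$ at $t=T$. Using $r^2\Theta'=p\zeta-\eta\dot\zeta$ and \eqref{dec}, we obtain
\begin{equation}\label{Tp}
Dr^2\,\Theta'=-p\big(\eta^2+\tfrac23p^2\big)W_1-(p^2+z\eta^2)W_2,\qquad h'=W_1 .
\end{equation}
Now let $(\beta,\bar\beta)$ satisfy \eqref{mc}, and use bars for quantities belonging to $\bar\beta$. Passing from $\beta$ to $\bar\beta$ changes the signs of $p$ and $Q$, and preserves $z$, $P$, $\dot p$ and $D$. Therefore
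\begin{equation}\label{key}
\begin{split}
h'\bar\Theta'+\bar h'\Theta'&=-\frac{p^2+z\eta^2}{Dr^2}\,(W_1\bar W_2+\bar W_1W_2)\\
&=-\frac{p^2+z\eta^2}{r^2}\,(\zeta\dot{\bar\zeta}+\bar\zeta\dot\zeta).
\end{split}
\end{equation}

\subsection{Monotonicity properties}
\begin{lem}\label{mono}
There are points $b_1<b_2$, both tending to $\beta_0$ as $S\to\infty$, with the following properties.

\emph{(a)} On $(\check\beta,\hat\beta)$, the derivative $h'$ has the sign of $\beta-b_1$, and $\chi\in(-\pi,\pi)$ has the sign of $b_1-\beta$.

\emph{(b)} On $K'$, and at every point where $\Theta\in\pi\mathbb Z$, the derivative $\Theta'$ has the sign of $b_2-\beta$.

\emph{(c)} For $h(b_1)<e<0$, let $\beta(e)<b_1<\bar\beta(e)$ be the two roots of $h=e$, and put $G(e)=\Theta(\beta(e))+\Theta(\bar\beta(e))$. Then $dG/de<0$ for $e$ close to $h(b_1)$, and also wherever $G\in2\pi\mathbb Z$.
\end{lem}

\begin{proof}
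By Propositions \ref{asym} and \ref{convex}, on $K'$ we have
\begin{equation}\label{conc}
\mathcal J''\ge c,\qquad\Theta'=-\tfrac56\ell(S)\mathcal J'+O(1),\qquad\Theta''\le-c\log S .
\end{equation}
So $h$ has a unique minimum point $b_1$ on $K'$, and $\Theta$ has a unique maximum point $b_2$ on $K'$. Both tend to $\beta_0$. Outside $K$, the signs of $h'$ and $\Theta'$ asserted in (a) and (b) follow from Proposition \ref{ends} and \eqref{Tp}, since $p=0$ when $\Theta\in\pi\mathbb Z$.

The function $\chi$ is continuous, and $\sin\chi$ vanishes only at $b_1$. By Proposition \ref{ends}, $\chi\in(0,\pi)$ to the left of $b_1$ and $\chi\in(-\pi,0)$ to the right. Thus $\chi(b_1)=0$. This means that $(\zeta,\dot\zeta)$ is a positive multiple of $(p,\dot p)$ at $b_1$. By \eqref{HT}, $\Theta'(b_1)>0$, and so $b_1<b_2$.

For (c), suppose first that neither root lies in $K$. Then $W_1,W_2<0<\bar W_1,\bar W_2$. If $G\in2\pi\mathbb Z$, identity \eqref{key} gives
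\[
\frac{dG}{de}=\frac{h'\bar\Theta'+\bar h'\Theta'}{h'\bar h'}<0 .
\]
If one root lies in $K$, then both lie in $K'$, by (a) and the choice of $K'$. On $K'$, write $\mathcal J=\mathcal J(b_1)+v^2$, with $v$ increasing in $\beta$. Since $\mathcal J''\ge c$ and $\mathcal J$ is bounded in $C^4$, the map $\beta\mapsto v$ and its inverse are bounded in $C^2$. By \eqref{JT},
\[
G=\text{const}-\tfrac53\ell(S)v^2+\tilde\phi(v)+\tilde\phi(-v),
\]
with $\tilde\phi$ bounded in $C^2$. Hence $dG/dv\le(C-\frac{10}3\ell(S))v<0$ for $v>0$.
\end{proof}

\subsection{The solutions and their indices}
Define
\[
\Lambda=\Theta(b_1)/\pi,\qquad\overline\Lambda=\Theta(b_2)/\pi .
\]

\begin{pro}\label{list}
For large $A$, the table and the non-degeneracy statement of Theorem \ref{main} hold with these values of $\Lambda$ and $\overline\Lambda$.
\end{pro}

\begin{proof}
\emph{Even solutions.} These are the roots of $\Theta(\beta)=\pi n$. On $(\check\beta,b_2)$, the function $\Theta$ goes from $0$ to $\pi\overline\Lambda$ and crosses multiples of $\pi$ only upwards. So there is exactly one root for each $1\le n<\overline\Lambda$, and none for other $n$. This root lies to the left of $b_1$ exactly when $n<\Lambda$. We call the solution $u_n^{++}$ in that case, and $u_n^*$ otherwise. The point $b_2$ gives a solution $u_n^*$ exactly when $n=\overline\Lambda$.

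On $(b_2,\hat\beta)$, the function $\Theta$ goes from $\pi\overline\Lambda$ to a value in $(\pi,2\pi)$ and crosses multiples of $\pi$ only downwards. This gives exactly one solution $u_n^{--}$ for each $2\le n<\overline\Lambda$, and no others.

\emph{Non-even solutions.} These correspond to the roots of $G(e)=2\pi n$. The function $G$ starts at $2\pi\Lambda$, initially decreases, and ends at a value in $(\pi,2\pi)$. It crosses multiples of $2\pi$ only downwards. So there is exactly one root for each $1\le n<\Lambda$, and none for other $n$. The root gives $u_n^{+-}$, for which $\beta<b_1<\bar\beta$, and its mirror image $u_n^{-+}$.

\emph{Morse indices.} For $\varphi=\rho\zeta$ vanishing at the endpoints,
\[
\int(\varphi_s^2+y\varphi^2)\,ds=\int m\big(\dot\zeta^2-(1+2\eta)\zeta^2\big)\,dt .
\]
By Sturm theory, the Morse index is therefore the number of integers $i\ge1$ with $i\pi<\vartheta+\bar\vartheta$. The solution is degenerate exactly when $\vartheta+\bar\vartheta\in\pi\mathbb Z$.

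The angles $\vartheta_*$ and $\Theta$ start in $(0,\pi)$, and they cross multiples of $\pi$ upwards at the same times. Hence $|\vartheta_*-\Theta|<\pi$. At a solution we have $\vartheta_*+\bar\vartheta_*\in2\pi\mathbb Z$, so this sum equals $2\pi n$. Thus
\[
\vartheta+\bar\vartheta=2\pi n+\chi+\bar\chi .
\]
By \eqref{key}, $\sin(\chi+\bar\chi)$ has the sign of $-(h'\bar\Theta'+\bar h'\Theta')$.

For a non-even solution, Lemma \ref{mono} gives $|\chi+\bar\chi|<\pi$ and $\sin(\chi+\bar\chi)<0$. So the solution is non-degenerate, with index $2n-1$. For an even solution, $\sin2\chi$ has the sign of $-h'\Theta'$, and Lemma \ref{mono} gives
\[
\begin{array}{c|ccccc}
&\beta<b_1&\beta=b_1&b_1<\beta<b_2&\beta=b_2&\beta>b_2\\ \hline
2\chi&(0,\pi)&0&(-\pi,0)&-\pi&(-2\pi,-\pi)\\
\text{index}&2n&2n-1&2n-1&2n-2&2n-2
\end{array}
\]
Degeneracy occurs only at $b_1$, where $\zeta(T)=0$ and the kernel is odd, and at $b_2$, where $\dot\zeta(T)=0$ and the kernel is even.
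\end{proof}

\section{Proof of the main results}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Proposition \ref{list}, it remains to study $\Lambda$ and $\overline\Lambda$. By \eqref{JT}, $b_1=\beta_0+O(S^{-1/5})$ and
\[
\pi\Lambda=\tau(S)-\tfrac56I_0\,\ell(S)+\phi(\beta_0)+o(1).
\]
Together with \eqref{tl}, this is the expansion in \eqref{Lam}. By \eqref{conc}, $\Theta'(b_1)=O(1)$, and hence $0<\overline\Lambda-\Lambda\le C/\log S$.

The points $b_1$ and $b_2$ are smooth in $S$ by the implicit function theorem, and $db_1/dS=O(1)$ by \eqref{dS}. Therefore
\[
\pi\frac{d\Lambda}{dS}=\partial_S\Theta(b_1)+O(1)>0,\qquad\pi\frac{d\overline\Lambda}{dS}=\partial_S\Theta(b_2)>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{shape}]
(i) The case $n=0$ is Lemma \ref{ref}. Otherwise, pass to a subsequence along which $\beta\to\beta_\infty\in[\beta_+,\beta_-]$. By construction, $\beta_\infty\le\beta_0$ if $a=+$, and $\beta_\infty\ge\beta_0$ if $a=-$. By Lemma \ref{mono}(a) and Proposition \ref{convex}, the parameters $\beta$ and $\bar\beta$ either both stay in a compact subset of $(\beta_+,\beta_-)$ or both approach the endpoints.

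In the first case, \eqref{JT} and \eqref{mc} give
\[
2\pi(\Lambda-n)=\tfrac53\ell(S)\big(\mathcal J(\beta)-\mathcal J(b_1)\big)+O(1).
\]
So $6\pi\sigma=I(\beta_\infty)-I_0$. In the second case, fix $\beta_1<\beta_0<\beta_2$ with $I(\beta_1)=I(\beta_2)$. By Lemma \ref{mono}(b), both $\Theta(\beta)$ and $\Theta(\bar\beta)$ are eventually at most $\max_i\Theta(\beta_i)+\pi$. Hence $6\pi\sigma\ge I(\beta_1)-I_0$. Letting $\beta_1\to\beta_+$ gives $\sigma=\infty$. Thus $a$ and $\sigma$ determine $\beta_\infty$, and continuous dependence proves (i).

(ii) By symmetry it suffices to work on $[0,T]$. Let $t_1$ be as in the proof of Proposition \ref{ends}. By (i), $z$ has one maximum in $[0,t_1]$ if $a=-$, and none if $a=+$. Let $t^*\in[t_1,T-2]$ be another local maximum. Then $H(t^*)<0$, because either $H(t_1)<0$ or a local minimum precedes $t^*$.

If $H(t^*)\ge-\frac1{12}$, then $\ddot z(t^*)\le-c$, so $\int_{t^*}^{t^*+1}p^2\ge c$. By \eqref{gam}, $\gamma\ge cT^{-2}$ on $[0,T-1]$. So in any case $H\le-cT^{-2}$ and $z\ge c/T$ on $[t^*+1,T]$. On this interval $\gamma\le\frac14$ and $|p|<z$. Hence $\ddot z\ge z/4$ where $z\le\frac12$, and $\dot\Theta\ge\frac14$ where $z\ge\frac12$. Each interval of monotonicity of $z$ in $[t^*+1,T]$ therefore has length $O(\log T)$. There are at most $2n$ of them, so $T-t^*=O(\log T)$. In terms of $x$, this distance is $O(A^{-1/4}\log A)$.

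The total variation of $z$ is bounded, so $\int_0^Tp^2\le C$. For fixed $t'$ and $t\in[t',T]$, we obtain $|H(t)-H(t')|\le C\gamma(t')$. Letting first $S\to\infty$ and then $t'\to\infty$ shows that $H$ tends to $0$ uniformly outside the boundary layer. Since also $\gamma\to0$ there, $z$ converges to the homoclinic orbit $\frac32\mathrm{sech}^2(t/2)$ around each of the $n-j$ interior maxima, and to $0$ away from them. The assertion follows from $y=y_+-2\rho z$ and Lemma \ref{ref}.
\end{proof}

\begin{rem}\label{ident}
The solutions $u_{YZ}$ of \cite{So} are positive outside their boundary layers. Inside, the set $\{y<y_c\}$ has one component for each $Y_-$ layer and none for a $Y_+$ layer. So $n=j$, and Theorem \ref{shape}(i) identifies them as $u_0^{++}$, $u_1^{+-}$, $u_1^{-+}$ and $u_2^{--}$. They are the only solutions with these layers and no interior spike.
\end{rem}

\appendix
\section{Real zeros of the Stokes multiplier and convexity of $I$}\label{app}
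Put $b=24^{-1/5}$, $y(s)=12b^2Y(X)$ and $X=-bs$. Then \eqref{PI} becomes
\[
Y''=6Y^2+X,\qquad Y(0)=0,\qquad Y'(0)=\mu:=\beta/(12b^3).
\]
At $X=0$, the associated linear system \cite{K2} is
\begin{equation}\label{lax}
\psi_1'=-\mu\psi_1+2\lambda^2\psi_2,\qquad\psi_2'=2\lambda\psi_1+\mu\psi_2,
\end{equation}
where now $'=d/d\lambda$. For each $\mu\in\mathbb C$, it has a unique solution $\Psi(\lambda,\mu)=(\psi_1,\psi_2)$ with
\[
\Psi\sim(\lambda^{1/4},-\lambda^{-1/4})\,e^{-\frac45\lambda^{5/2}}\qquad\text{as }\lambda\to\infty,\quad|\arg\lambda|<3\pi/5 .
\]
Let $\omega=e^{2\pi i/5}$. The functions
\[
\Psi_\pm(\lambda,\mu)=e^{\pm i\pi/10}\,\mathrm{diag}(1,\omega^{\pm2})\,\Psi(\omega^{\mp1}\lambda,\omega^{\pm1}\mu)
\]
also solve \eqref{lax}. They decay along $\arg\lambda=\pm2\pi/5$, and both are asymptotic to $(\lambda^{1/4},\lambda^{-1/4})e^{\frac45\lambda^{5/2}}$ on the positive axis. The Stokes multiplier $s_0$ is defined by
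\begin{equation}\label{TQ}
\Psi_+-\Psi_-=s_0(\mu)\Psi ,\qquad\text{so that}\qquad 2s_0=\det(\Psi_+,\Psi_-).
\end{equation}

We use the following theorem of Kapaev \cite{K1}; see also \cite{K2}, and \cite[Thm.~1.1]{LX} for a Riemann--Hilbert proof. For a real solution $Y$, the number $-is_0$ is real, and as $X\to-\infty$:
\begin{itemize}
\item if $-is_0>0$, then $Y+\sqrt{-X/6}$ oscillates with amplitude $d(-X)^{-1/8}$, where $24^{1/4}d^2=-\frac1\pi\log|s_0|$;
\item if $s_0=0$, then $Y\sim\sqrt{-X/6}$;
\item if $-is_0<0$, then $Y$ has infinitely many poles on the negative axis.
\end{itemize}
Comparison with \eqref{osc} gives $8I=144b^{15/4}d^2$. Thus
\begin{equation}\label{Is}
I=-\frac3{4\pi}\log|s_0|\quad\text{on }(\beta_+,\beta_-),\qquad s_0=0\quad\text{at }\beta=\beta_\pm .
\end{equation}
The real zeros of $s_0$ are the nonlinear eigenvalues of Bender and Komijani \cite{BK}, whose asymptotics were established in \cite{LLLZ}. We show that there are no other zeros.

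\begin{thm}\label{real}
The function $s_0(\mu)$ is entire of order at most $5/3$, and all its zeros are real.
\end{thm}

\begin{proof}
\emph{Step 1: growth.} For real $\lambda\ge1$, write
\[
\Psi=e^{-\frac45\lambda^{5/2}}\big(\lambda^{1/4}(a_2+a_1),\ \lambda^{-1/4}(a_2-a_1)\big).
\]
With $w(\lambda)=\mu+1/(4\lambda)$, the system and the normalization become
\[
a_1(\lambda)=1+\int_\lambda^\infty wa_2\,d\nu,\qquad a_2(\lambda)=\int_\lambda^\infty e^{-\frac85(\nu^{5/2}-\lambda^{5/2})}wa_1\,d\nu .
\]
Let $M=1+|\mu|$. Then $|a_2(\lambda)|\le\frac14M\lambda^{-3/2}\sup_{\nu\ge\lambda}|a_1|$. Successive approximation shows that $\Psi$ is entire in $\mu$, and that $|a_1(\lambda)|\le\exp(M^2/(2\sqrt\lambda))$.

Use this bound at $\lambda=M^{2/3}$. Then apply Gronwall's inequality on $[1,M^{2/3}]$ to the system for $(a_1,a_2)$, and on $[0,1]$ to \eqref{lax}. The coefficients are $O(M)$ in both cases, so $|\Psi(0,\mu)|\le\exp(CM^{5/3})$. By \eqref{TQ}, $s_0$ is entire of order at most $5/3$.

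\emph{Step 2: two half-line problems.} Consider either of the choices
\[
l=1,\quad U=\lambda^{-1}\psi_1(\lambda,\mu);\qquad\qquad l=\tfrac12,\quad U=-\lambda^{-1/2}\psi_2(\lambda,-\mu).
\]
In both cases $U\sim\lambda^{-3/4}e^{-\frac45\lambda^{5/2}}$ as $\lambda\to+\infty$, and
\begin{equation}\label{U}
U''=\Big(4\lambda^3+\mu^2+\frac{2l\mu}\lambda+\frac{l(l+1)}{\lambda^2}\Big)U .
\end{equation}
The function $\mathcal Q(\mu)=\lim_{\lambda\to0}\lambda^lU$ is entire of order at most $5/3$, and it is real on the real axis.

If $\mathcal Q(\mu)=0$, then \eqref{lax} gives $U=O(\lambda^{l+1})$ and $U'=O(\lambda^l)$ at the origin. Multiplying \eqref{U} by $\overline U$ and integrating, we find that $\mu$ is a root of a quadratic with positive coefficients. So all zeros of $\mathcal Q$ lie in $\operatorname{Re}\mu<0$.

For real $\mu$, the coefficient in \eqref{U} equals $4\lambda^3+(\mu+l/\lambda)^2+l/\lambda^2>0$, and hence $U>0$. For $\mu>0$, this coefficient is larger at $\mu$ than at $-\mu$. By the Wronskian identity, $U(\lambda,\mu)/U(\lambda,-\mu)$ decreases strictly to $1$ as $\lambda\to\infty$. Therefore
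\begin{equation}\label{cmp}
0\le\mathcal Q(-\mu)<\mathcal Q(\mu)\qquad\text{for }\mu>0 .
\end{equation}

\emph{Step 3: Phragm\'en--Lindel\"of.} By Hadamard's minimum modulus theorem, $|\mathcal Q(\mu)|\ge\exp(-|\mu|^{7/4})$ on a sequence of circles $|\mu|=R_i\to\infty$. Since $7/4<2$, the Phragm\'en--Lindel\"of principle in a quadrant applies to both quotients below.

The function $F_1(\mu)=\mathcal Q(-\mu)/\mathcal Q(\mu)$ is holomorphic in $\operatorname{Re}\mu\ge0$. It has modulus $1$ on the imaginary axis, and modulus less than $1$ on the positive axis by \eqref{cmp}. Hence $|F_1|<1$ in $\operatorname{Re}\mu>0$.

The function $F_2(\mu)=\mathcal Q(\omega\mu)/\mathcal Q(\bar\omega\mu)$ is holomorphic in the closed first quadrant. It has modulus $1$ on the positive axis, while
\[
|F_2(iR)|=|F_1(Re^{i\pi/10})|<1\qquad\text{for }R>0 .
\]
Hence $|F_2|<1$ for $\operatorname{Re}\mu\ge0$, $\operatorname{Im}\mu>0$. Taking complex conjugates as well, we conclude that
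\begin{equation}\label{neq}
|\mathcal Q(\omega\mu)|\ne|\mathcal Q(\bar\omega\mu)|\qquad\text{whenever }\operatorname{Re}\mu\ge0,\ \mu\notin\mathbb R .
\end{equation}

\emph{Step 4: conclusion.} If $s_0(\mu)=0$, then \eqref{TQ} at $\lambda=0$ gives $|\psi_j(0,\omega\mu)|=|\psi_j(0,\bar\omega\mu)|$ for $j=1,2$. By \eqref{neq}, the case $j=1$ excludes non-real $\mu$ with $\operatorname{Re}\mu\ge0$. The case $j=2$ excludes non-real $\mu$ with $\operatorname{Re}\mu\le0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{convex}]
Let $\mu_j$ be the zeros of $s_0$, repeated according to multiplicity. There are at least two, by \eqref{Is}. Since $s_0$ has order less than $2$ and only real zeros, Hadamard's factorization gives, for real $\mu$ with $s_0(\mu)\ne0$,
\[
\frac{d^2}{d\mu^2}\log|s_0|=-\sum_j\frac1{(\mu-\mu_j)^2}<0 .
\]
Both assertions now follow from \eqref{Is}.
\end{proof}

\begin{thebibliography}{99}

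\bibitem{Ai} {\sc S. Ai}, \emph{Multi-bump solutions to Carrier's problem}, J. Math. Anal. Appl. \textbf{277} (2003), 405--422.

\bibitem{BK} {\sc C. M. Bender} and {\sc J. Komijani}, \emph{Painlev\'e transcendents and PT-symmetric Hamiltonians}, J. Phys. A \textbf{48} (2015), 475202.

\bibitem{CF} {\sc S. J. Chapman} and {\sc P. E. Farrell}, \emph{Analysis of Carrier's problem}, SIAM J. Appl. Math. \textbf{77} (2017), 924--950.

\bibitem{DY} {\sc E. N. Dancer} and {\sc S. Yan}, \emph{On the superlinear Lazer--McKenna conjecture}, J. Differential Equations \textbf{210} (2005), 317--351.

\bibitem{DDT} {\sc P. Dorey}, {\sc C. Dunning} and {\sc R. Tateo}, \emph{Spectral equivalences, Bethe ansatz equations, and reality properties in PT-symmetric quantum mechanics}, J. Phys. A \textbf{34} (2001), 5679--5704.

\bibitem{HT} {\sc S. P. Hastings} and {\sc W. C. Troy}, \emph{On some conjectures of Turcotte, Spence, Bau, and Holmes}, SIAM J. Math. Anal. \textbf{20} (1989), 634--642.

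\bibitem{HS} {\sc P. Holmes} and {\sc D. Spence}, \emph{On a Painlev\'e-type boundary-value problem}, Quart. J. Mech. Appl. Math. \textbf{37} (1984), 525--538.

\bibitem{JK} {\sc N. Joshi} and {\sc A. V. Kitaev}, \emph{On Boutroux's tritronqu\'ee solutions of the first Painlev\'e equation}, Stud. Appl. Math. \textbf{107} (2001), 253--291.

\bibitem{K1} {\sc A. A. Kapaev}, \emph{Asymptotic behavior of the solutions of the Painlev\'e equation of the first kind}, Differ. Uravn. \textbf{24} (1988), 1684--1695.

\bibitem{K2} {\sc A. A. Kapaev}, \emph{Quasi-linear Stokes phenomenon for the Painlev\'e first equation}, J. Phys. A \textbf{37} (2004), 11149--11167.

\bibitem{Kw} {\sc M. K. Kwong}, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$}, Arch. Rational Mech. Anal. \textbf{105} (1989), 243--266.

\bibitem{LLLZ} {\sc W.-G. Long}, {\sc Y.-T. Li}, {\sc S.-Y. Liu} and {\sc Y.-Q. Zhao}, \emph{Real solutions of the first Painlev\'e equation with large initial data}, Stud. Appl. Math. \textbf{139} (2017), 505--532.

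\bibitem{LX} {\sc W.-G. Long} and {\sc J. Xia}, \emph{On the asymptotics of real solutions for the Painlev\'e I equation}, arXiv:2409.03313.

\bibitem{Sh} {\sc K. C. Shin}, \emph{On the reality of the eigenvalues for a class of PT-symmetric oscillators}, Comm. Math. Phys. \textbf{229} (2002), 543--564.

\bibitem{So} {\sc C. Sourdis}, \emph{Analysis of an irregular boundary layer behavior for the steady state flow of a Boussinesq fluid}, Discrete Contin. Dyn. Syst. \textbf{37} (2017), 1039--1059. Numbering refers to the 2015 arXiv version.

\bibitem{TSB} {\sc D. L. Turcotte}, {\sc D. A. Spence} and {\sc H. H. Bau}, \emph{Multiple solutions for natural convective flows in an internally heated, vertical channel with viscous dissipation and pressure work}, Int. J. Heat Mass Transfer \textbf{25} (1982), 699--706.

\bibitem{WZ} {\sc R. Wong} and {\sc Y. Zhao}, \emph{On the number of solutions to Carrier's problem}, Stud. Appl. Math. \textbf{120} (2008), 213--245.

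\end{thebibliography}
\end{document}
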